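\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iO}{\int_\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\step}[1]{\smallskip\noindent{\sc #1}}

\begin{document}

\title{Global strong solutions to Fr\'emond's full model\\
for irreversible phase changes in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Fr\'emond's model for irreversible phase changes with microscopic movements
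couples a doubly nonlinear inclusion for the phase variable with a heat equation
whose source is quadratic in the temperature and in the phase velocity. Global
solvability of the full system has been known in one space dimension since 2002.
We prove it in two dimensions, where the problem is energy critical, with no
restriction on the size of the data or on the material constants. Both the
obstacle potential and logarithmic potentials are admitted, and in the latter
case the solution is unique. The temperature is bounded by $K(1+1/t)$, where $K$
depends on the initial data only through their energy, and it converges
uniformly to a constant. The proof exploits irreversibility: activity at small
scales leaves a permanent trace in the phase variable, and a function with
bounded Dirichlet integral cannot carry a long thin trace.
\end{abstract}

\section{Introduction}

Suppose that a material which may melt, but cannot solidify again, occupies a
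bounded domain $\Omega\subset\mathbb R^2$ with smooth boundary. We denote by
$\theta$ its absolute temperature and by $\chi\in[0,1]$ the local proportion of
the new phase, and we put $Q_T:=\Omega\times(0,T)$. This paper deals with the
system
\begin{align}
&\dt\theta-\kappa\Delta\theta+\lambda\,\theta\,\dt\chi=\lambda\,|\dt\chi|^2
 &&\text{in }Q_T,\label{heat}\\
&\dt\chi+\xi-\Delta\chi+\eta+g(\chi)=\theta&&\text{in }Q_T,\label{phase}\\
&\xi\in\partial I_{[0,\infty)}(\dt\chi),\qquad\eta\in\beta_\alpha(\chi)
 &&\text{in }Q_T,\label{graphs}\\
&\dn\theta=\dn\chi=0&&\text{on }\partial\Omega\times(0,T),\label{bc}\\
&\theta(0)=\theta_0,\qquad\chi(0)=\chi_0&&\text{in }\Omega.\label{ic}
\end{align}
Here $\kappa$ and $\lambda$ are positive constants, $g$ is a $C^1$ function,
$\dn$ is the outward normal derivative, and $\partial I_J$ is the
subdifferential of the indicator function of the interval $J$. The first
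inclusion in \eqref{graphs} enforces $\dt\chi\ge0$. In the second one, we take
either the obstacle graph or a logarithmic barrier:
\begin{equation}\label{beta}
\beta_0:=\partial I_{[0,1]},\qquad
\beta_\alpha(s):=-\alpha\ln(1-s)\quad\text{for }0\le s<1,\ \ 0<\alpha\le1 .
\end{equation}

The model was derived in \cite{BFL} (see also \cite{Fre}) by including the power
of microscopic movements in the balance laws. In physical variables it reads
\[
c_s\dt\Theta+\frac L{\Theta_c}\Theta\,\dt\chi-k\Delta\Theta=\mu|\dt\chi|^2,\qquad
\mu\dt\chi+\xi-\nu\Delta\chi+\eta=\frac L{\Theta_c}(\Theta-\Theta_c),
\]
with $\alpha=0$. Setting $\theta=L\Theta/(\nu\Theta_c)$ and multiplying the time
variable by $\nu/\mu$, one obtains \eqref{heat}--\eqref{phase} with
$\kappa=k\mu/(c_s\nu)$, $\lambda=L/(c_s\Theta_c)$ and $g\equiv L/\nu$. Neither
$\kappa$ nor the Stefan number $\lambda$ can be scaled away.

Conservation of energy bounds $\theta$ in $L^1(\Omega)$ and $\nabla\chi$ in
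$L^2(\Omega)$. In the plane, both norms are invariant under the scaling
$(\theta,\chi)\mapsto(r^2\theta,\chi)(rx,r^2t)$ of the principal part of the
system. Hence, the quadratic terms in \eqref{heat} cannot be absorbed by
interpolation unless something is small. Moreover, \eqref{phase} ceases to be
parabolic where $\dt\chi=0$, so that it has no smoothing effect on $\chi$.

We show in Theorem~\ref{main} that \eqref{heat}--\eqref{ic} nevertheless has a
global strong solution with bounded temperature, for all $\kappa,\lambda>0$ and
for data of any size. The argument runs as follows. Call a parabolic cylinder
\emph{active} if the mean of $\chi$ increases by a fixed amount between its
bottom and its top. The temperature can be large only near small active
cylinders, and every active cylinder is preceded by another one nearby. On the
other hand, $\chi$ is almost a bounded supersolution of the heat equation, and it
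is therefore almost constant at some scale around any point. At this scale,
small active cylinders cannot fill a time interval, since they would raise the
mean of $\chi$. Nor can they cross an annulus, since their trace, which is never
erased, would have a large Dirichlet integral. Thus every point is enclosed by a
surface that no active cylinder meets, and no first active cylinder can occur
inside. We carry this out for $\alpha>0$, with constants independent of
$\alpha$, and then let $\alpha\searrow0$.

We now comment on earlier work. In several dimensions, global solutions have been
constructed for simplified versions of the model, in which one or both of the
nonlinear terms of \eqref{heat} are dropped or linearized; see \cite{BFL,CLSS}.
For the full irreversible system, Lauren\c cot, Schimperna and Stefanelli
\cite{LSS} proved global existence in one dimension, and local existence in
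three dimensions is due to \cite{LuSS}. For the reversible system, in which
$\xi=0$, we mention the one-dimensional result \cite{LS}, the global weak
solutions of \cite{FPR}, for which \eqref{heat} is replaced by an entropy
inequality and the total energy balance, and the weak--strong uniqueness theory
of \cite{LRS}. We know of no published global existence result for
\eqref{heat}--\eqref{ic} with large data in more than one dimension. Our proof
does not cover dimension three (see Remark~\ref{limits}).

Several of the tools used below are borrowed. The discretization of an
irreversible diffusion equation by elliptic obstacle problems follows Akagi and
Kimura \cite{AK}. The approximation of an obstacle by logarithmic barriers, which
keeps $\chi$ in the physical interval, is the deep quench approximation as used
in \cite{CFS,CGS}. The logarithmic test function in Lemma~\ref{time} is that of
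Moser \cite{Mos}, the choice of a point in Lemma~\ref{epsreg} is a form of the
doubling argument of \cite{PQS}, and the covering in Proposition~\ref{noactive}
adapts the classical comparison between capacity and Hausdorff measure
\cite[Sect.~4.7]{EG}.

In Section~2 we list the assumptions, state the main theorem, and recall some
linear estimates. Section~3 treats the phase equation for a given temperature
and yields local solutions. The a priori bound is proved in Section~4. Global
existence, the limit $\alpha\searrow0$ and the behavior for large times are the
subject of Section~5.

\section{Assumptions, main result, and auxiliary estimates}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $u_+$ for the positive
part of $u$, and we set
\begin{gather*}
W:=\{u\in W^{2,4}(\Omega):\dn u=0\},\qquad X:=\{u\in W^{3/2,4}(\Omega):\dn u=0\},\\
\cW_T:=W^{1,4}(0,T;L^4(\Omega))\cap L^4(0,T;W),\qquad
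\mathcal Z_T:=W^{1,\infty}(0,T;L^4(\Omega))\cap L^\infty(0,T;W).
\end{gather*}
The Neumann problem for the heat equation with source in $L^4(Q_T)$ and initial
value in $X$ is well posed in $\cW_T$, and $\cW_T$ is continuously embedded in
$C^0([0,T];X)\cap C^{0,1/4}(\overline{Q_T})$ (see \cite{LSU}). Bounded subsets of
$\mathcal Z_T$ are relatively compact in $C^0([0,T];C^1(\Ob))$. We assume:

\smallskip\noindent
{\bf (A1)} \ $\kappa>0$, $\lambda>0$, $\alpha\in[0,1]$, and $g\in C^1([0,1])$.
We put $G:=\|g\|_{C^1([0,1])}$.

\smallskip\noindent
{\bf (A2)} \ $\theta_0\in X$, $\theta_0\ge0$, $\chi_0\in W$, and $0\le\chi_0\le1$.
If $\alpha>0$, then $\max\chi_0<1$.

\smallskip\noindent
A \emph{strong solution} on $[0,T]$ is a quadruple with $0\le\theta\in\cW_T$,
$\chi\in\mathcal Z_T$ and $\xi,\eta\in L^\infty(0,T;L^4(\Omega))$ that satisfies
\eqref{heat}--\eqref{ic} almost everywhere. If $\alpha>0$, we also require that
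$\max_{\overline{Q_T}}\chi<1$. A solution is \emph{global} if it is a strong
solution on $[0,T]$ for every $T>0$.

\begin{theorem}\label{main}
Under the assumptions {\bf (A1)}--{\bf (A2)}, the system
\eqref{heat}--\eqref{ic} has a global strong solution, which is unique if
$\alpha>0$. Its temperature is bounded in $\Omega\times(0,\infty)$, and
\begin{equation}\label{universal}
\|\theta(t)\|_\infty\le K_1\Bigl(1+\frac1t\Bigr)\quad\text{for }t>0,\qquad
\|\dt\chi\|_{L^8(\Omega\times(t,t+1))}\le K_1\quad\text{for }t\ge1.
\end{equation}
The constant $K_1$ depends only on $\Omega,\kappa,\lambda,G$ and an upper bound
$E_0$ for $\|\theta_0\|_1+\|\nabla\chi_0\|_2^2$.
\end{theorem}

\begin{remark}
Since $\chi\ge\chi_0$, the theorem applies to the two-sided nonlinearity
$\alpha\ln(s/(1-s))$ if $0<\chi_0<1$ in $\Ob$: it suffices to add to $g$ a $C^1$
function that equals $\alpha\ln s$ for $s\ge\min\chi_0$. Moreover,
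\eqref{heat} implies $\dt\theta-\kappa\Delta\theta\ge-\lambda\theta^2/4$, so
that $\theta$ stays positive if $\min\theta_0>0$.
\end{remark}

For $x\in\Ob$ we use the relative balls and cylinders
\[
B_r(x):=\{y\in\Ob:|y-x|\le r\},\qquad P_r(x,t):=B_r(x)\times[t-r^2,t],
\]
and we omit the center if it is clear. There is some $r_\Omega\in(0,1]$ such
that the following facts hold, with constants independent of $x,t,r$, for all
\emph{admissible} cylinders, that is, for $r\le r_\Omega$ and $r^2\le t\le T$.
First, $cr^2\le|B_r|\le\pi r^2$, and by Poincar\'e's inequality the mean values
of any $u\in H^1(\Omega)$ satisfy
\begin{equation}\label{poincare}
|u_{B_r}-u_{B_{r/2}}|\le C\|\nabla u\|_{L^2(B_r)} .
\end{equation}
Second, if $0\le u\in\cW_T$ and $h:=\dt u-\kappa\Delta u$, then
\begin{align}
\|\nabla u\|_{L^4(P_{r/2})}&\le C\bigl(\|h\|_{L^2(P_r)}+r^{-2}\|u\|_{L^2(P_r)}\bigr),
\label{grad}\\
u(x,t)&\le C\bigl(r^{-4}\|u\|_{L^1(P_r)}+r^{2/3}\|h_+\|_{L^3(P_r)}\bigr).
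\label{locmax}
\end{align}
Third, let $0<\sigma<1/4$, let $P_{2r}$ be admissible, and let $u\ge0$ be a
continuous weak supersolution of $\dt u-\Delta u=0$ in $P_{2r}$, with the
Neumann condition on $\partial\Omega$. Then
\begin{equation}\label{harnack}
\int_{t-3\sigma^2r^2}^{t-2\sigma^2r^2}\!\int_{B_r}u\ \le\ C_\sigma\,r^4\min_{P_{\sigma r}}u .
\end{equation}
Estimate \eqref{grad} combines the local $W^{2,1}_2$ estimate with the parabolic
Sobolev embedding \cite{LSU}. Estimates \eqref{locmax} and \eqref{harnack} are
the local maximum principle and the weak Harnack inequality
\cite[Ch.~VI]{Lie}; near $\partial\Omega$ they follow from the interior versions
by flattening the boundary and reflecting.

\section{The phase equation and local solvability}

In this section and the next one, $\alpha\in(0,1]$ and $f:=\beta_\alpha+g$.
With the notation
\[
v:=\dt\chi,\qquad z:=\Delta\chi-f(\chi),\qquad w:=z_+,
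\]
the relations \eqref{phase}--\eqref{graphs} are equivalent to
\begin{equation}\label{plus}
v=(z+\theta)_+ .
\end{equation}
If $\theta\ge0$, then $w=(v-\theta)_+$, and in particular $w\le v\le w+\theta$.
We write $z_0$ and $w_0$ for the functions $z$ and $w$ formed with $\chi_0$.
The point of the next result is that $w$ obeys parabolic estimates which do not
involve $\alpha$.

\begin{proposition}\label{phaseprop}
Let $\chi_0$ satisfy {\bf (A2)}, and let $\theta\in L^4(0,T;W^{1,4}(\Omega))$ with
$0\le\theta\le M$ be given. Then \eqref{plus} has exactly one solution
$\chi\in\mathcal Z_T$ with $\chi(0)=\chi_0$ and $\max\chi<1$. It has the following
properties.

\smallskip\noindent
{\rm (i)} $\chi\le b$, where $b<1$ depends only on $\alpha$, $G$, $M$ and $\max\chi_0$.

\smallskip\noindent
{\rm (ii)} With a constant $C$ that depends only on $\Omega$, $G$ and an upper
bound for $T$,
\begin{align}
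\|v\|_{L^8(Q_T)}&\le C\bigl(\|w_0\|_4+M+\|\nabla\theta\|_{L^4(Q_T)}\bigr),\label{v8}\\
\|\chi\|_{\mathcal Z_T}+\|\beta_\alpha(\chi)\|_{L^\infty(0,T;L^4(\Omega))}
&\le C\bigl(1+\|z_0\|_4+M+\|\nabla\theta\|_{L^4(Q_T)}\bigr).\label{chiZ}
\end{align}
{\rm (iii)} For $p\in\{2,4\}$ and $\zeta\in C^1(\overline{Q_T};[0,1])$ with
$\zeta(0)=0$, we have, with $C=C(\Omega,G)$,
\begin{equation}\label{cacc}
\|w^{p/2}\zeta\|_{L^4(Q_T)}^2\le C\int_{Q_T}\Bigl[w^{p-2}|\nabla\theta|^2\zeta^2
+(w^p+\theta^p)\bigl(\zeta^2+|\nabla\zeta|^2+|\dt\zeta|\bigr)\Bigr].
\end{equation}
{\rm (iv)} For two such temperatures, we have, with $C=C(\alpha,b,G,T)$,
\begin{equation}\label{stab}
\|v_1-v_2\|_{L^2(Q_t)}\le C\|\theta_1-\theta_2\|_{L^2(Q_t)}\quad\text{for }t\le T.
\end{equation}
\end{proposition}

\begin{proof}
Choose $b\in[\max\chi_0,1)$ with $f(b)\ge M$, and redefine $f$ outside $[0,b]$
by $f(0)$ and $f(b)$, respectively. The new function is bounded and Lipschitz
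continuous, and $f'\ge-G$. Let $F$ be a primitive of $f$.

\step{Step 1: discretization.}
Let $\tau=T/N$, and let $\theta^i$ be the mean of $\theta$ over
$((i-1)\tau,i\tau)$. Starting from $\chi^0=\chi_0$, we take for $\chi^i$ a
minimizer of
\[
\iO\Bigl(\frac{|u-\chi^{i-1}|^2}{2\tau}+\frac12|\nabla u|^2+F(u)-\theta^iu\Bigr)
\quad\text{among all }u\in H^1(\Omega)\text{ with }u\ge\chi^{i-1}.
\]
If $\chi^{i-1}\in W$, then $v^i:=(\chi^i-\chi^{i-1})/\tau$ solves the Neumann
problem for
\[
v^i-\tau\Delta v^i+\partial I_{[0,\infty)}(v^i)\ni\Delta\chi^{i-1}-f(\chi^i)+\theta^i .
\]
The right-hand side belongs to $L^4(\Omega)$, so that $v^i\in W$ by the $L^p$
theory of the obstacle problem \cite{Bre}. Thus $\chi^i\in W$. With
$z^i:=\Delta\chi^i-f(\chi^i)$, we have $v^i=(z^i+\theta^i)_+$ and
$w^i:=z^i_+=(v^i-\theta^i)_+\in W^{1,4}(\Omega)$ for $i\ge1$.

Suppose that $\chi^{i-1}\le b$. On $\{\chi^i>b\}$ we then have $v^i>0$, and hence
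$-\Delta\chi^i=\theta^i-f(b)-v^i<0$. Testing with $(\chi^i-b)_+$ shows that
$\chi^i\le b$. Thus the modification of $f$ is never seen. Next, $z^i=z^{i-1}$
a.e.\ on $\{v^i=0\}$, because $\Delta v^i=0$ a.e.\ on this set, while
$z^i>-\theta^i$ elsewhere. Consequently,
\begin{equation}\label{zlow}
z^i\ge\min\{z_0,-M\}\quad\text{for all }i.
\end{equation}

\step{Step 2: estimates.}
Since $v^i\ge0$ and $f'\ge-G$, we have $z^i-z^{i-1}\le\tau(\Delta v^i+Gv^i)$. Let
$\zeta\in C^1(\overline{Q_T};[0,1])$, $\zeta^i:=\zeta(i\tau)$ and
$u^i:=(w^i)^{p/2}\zeta^i$. We multiply the last inequality by
$(w^i)^{p-1}(\zeta^i)^2$ and integrate by parts. On the left we use the
convexity of $s\mapsto s_+^p$. On the right we use that
$\nabla v^i=\nabla w^i+\nabla\theta^i$ a.e.\ on $\{w^i>0\}$, and that the test
function and its gradient vanish a.e.\ elsewhere. Young's inequality then gives
\begin{align}
&\|u^i\|_2^2-\|u^{i-1}\|_2^2+c\tau\|u^i\|_{H^1(\Omega)}^2
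\le2\iO(w^{i-1})^p|\zeta^i-\zeta^{i-1}|\notag\\
&\qquad+C\tau\iO\Bigl[(w^i)^{p-2}|\nabla\theta^i|^2(\zeta^i)^2
+\bigl((w^i)^p+(\theta^i)^p\bigr)\bigl((\zeta^i)^2+|\nabla\zeta^i|^2\bigr)\Bigr].
\label{disc}
\end{align}
Moreover, by Ladyzhenskaya's inequality,
\begin{equation}\label{lady}
\sum_i\tau\|u^i\|_4^4\le C\max_i\|u^i\|_2^2\,\sum_i\tau\|u^i\|_{H^1(\Omega)}^2 .
\end{equation}
Take $p=4$ and $\zeta\equiv1$. For small $\tau$, the discrete Gronwall lemma and
\eqref{lady} bound the piecewise constant interpolant of $(w^i)$ in
$L^\infty(0,T;L^4(\Omega))\cap L^8(Q_T)$ by the right-hand side of \eqref{v8}.
The same then holds for $(v^i)$. By \eqref{zlow}, $\|z^i\|_4$ is bounded by the
right-hand side of \eqref{chiZ}. Testing
$-\Delta\chi^i+\beta_\alpha(\chi^i)=-z^i-g(\chi^i)$ with $\beta_\alpha(\chi^i)^3$,
we obtain the same bound for $\|\beta_\alpha(\chi^i)\|_4$, and then for
$\|\chi^i\|_W$.

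\step{Step 3: passage to the limit.}
Along a subsequence, the piecewise linear and the piecewise constant
interpolants of $(\chi^i)$ converge to some $\chi\in\mathcal Z_T$, uniformly in
time with values in $C^1(\Ob)$. The piecewise constant interpolants $v^\tau\ge0$
and $\xi^\tau:=z^\tau+\theta^\tau-v^\tau\le0$ converge weakly in $L^2(Q_T)$ to
$v\ge0$ and $\xi=z+\theta-v\le0$. Since $v^\tau\xi^\tau=0$,
\[
\int_{Q_T}|v^\tau|^2\le\frac12\|\nabla\chi_0\|_2^2-\frac12\|\nabla\chi^N\|_2^2
+\int_{Q_T}v^\tau\bigl(\theta^\tau-f(\chi^\tau)\bigr).
\]
The right-hand side tends to $\int_{Q_T}v(z+\theta)$. Therefore,
\begin{equation}\label{limsup}
\int_{Q_T}v^2\le\liminf\int_{Q_T}|v^\tau|^2\le\limsup\int_{Q_T}|v^\tau|^2
\le\int_{Q_T}v(v+\xi)\le\int_{Q_T}v^2 .
\end{equation}
It follows that $v\xi=0$, which proves \eqref{plus}, and that $v^\tau\to v$ in
$L^2(Q_T)$. In view of the $L^8$ bound, $w^\tau\to w$ in $L^4(Q_T)$. Also,
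$\theta^\tau\to\theta$ in $L^4(0,T;W^{1,4}(\Omega))$. Summing \eqref{disc},
using \eqref{lady} and passing to the limit, we obtain (iii). Assertions (i) and
(ii) follow from Steps 1 and 2.

\step{Step 4: uniqueness and stability.}
Consider two solutions with $\max\chi_j<1$, so that $f$ is Lipschitz continuous
on an interval containing their ranges. We test the difference of the equations
\eqref{phase} with $v_1-v_2$. By monotonicity of $\partial I_{[0,\infty)}$,
\[
\|v_1-v_2\|_{L^2(Q_t)}\le\|\theta_1-\theta_2\|_{L^2(Q_t)}+C\|\chi_1-\chi_2\|_{L^2(Q_t)}.
\]
Since $\chi_1-\chi_2=\int_0^t(v_1-v_2)$, Gronwall's lemma yields uniqueness and (iv).
\end{proof}

\begin{proposition}\label{local}
Assume {\bf (A1)}--{\bf (A2)} with $\alpha>0$, and let
$\|\theta_0\|_X+\|\chi_0\|_W\le D$. There are $T_0\in(0,1]$ and $C>0$, depending
only on $\Omega,\kappa,\lambda,G,D$, such that \eqref{heat}--\eqref{ic} has a
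strong solution on $[0,T_0]$ with
$\|\theta\|_{L^\infty(Q_{T_0})}+\|v\|_{L^8(Q_{T_0})}\le C$. On any interval
$[0,T]$ there is at most one strong solution.
\end{proposition}

\begin{proof}
Let $M:=\|\theta_0\|_\infty+1$. The set $\mathcal K$ of all $\theta$ with
$0\le\theta\le M$ and $\|\nabla\theta\|_{L^4(Q_{T_0})}\le1$ is closed and convex
in $L^2(Q_{T_0})$. For $\theta\in\mathcal K$, let $v$ be given by
Proposition~\ref{phaseprop} and extended by zero to $Q_1$. Since
$w_0\le|\Delta\chi_0|+G$, estimate \eqref{v8} gives $\|v\|_{L^8(Q_1)}\le C$. Let
$\hat\theta$ solve the linear Neumann problem
\[
\dt\hat\theta-\kappa\Delta\hat\theta+\lambda v\hat\theta=\lambda v^2\quad\text{in }Q_1,
\qquad\hat\theta(0)=\theta_0 .
\]
It is nonnegative and does not exceed the solution of the same problem without
the term $\lambda v\hat\theta$. Hence it is bounded, and
$\|\hat\theta\|_{\cW_1}\le C$. This implies that
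$\hat\theta\le\|\theta_0\|_\infty+CT_0^{1/4}$ in $Q_{T_0}$ and that
$\|\nabla\hat\theta\|_{L^4(Q_{T_0})}\le CT_0^{1/4}$. For small $T_0$, the map
$\theta\mapsto\hat\theta$ thus sends $\mathcal K$ into a relatively compact
subset of $\mathcal K$. It is continuous, by \eqref{stab} and uniqueness for the
linear problem. Schauder's theorem provides a solution.

If $\theta_1,\theta_2$ belong to two solutions and
$\vartheta:=\theta_1-\theta_2$, then
\[
\dt\vartheta-\kappa\Delta\vartheta+\lambda v_1\vartheta=\lambda(v_1+v_2-\theta_2)(v_1-v_2).
\]
We test with $\vartheta$. As $v_1+v_2-\theta_2\in L^\infty(0,T;L^4(\Omega))$, the
right-hand side contributes at most
$C\|v_1-v_2\|_2\|\vartheta\|_4\le\kappa\|\vartheta\|^2_{H^1(\Omega)}+C\|v_1-v_2\|_2^2$.
Now \eqref{stab} and Gronwall's lemma show that $\vartheta=0$ and $v_1=v_2$.
\end{proof}

\section{An a priori bound for the temperature}

We fix a strong solution on $[0,T]$ for some $\alpha\in(0,1]$. In this section,
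constants depend only on $\Omega,\kappa,\lambda,G,E_0$, unless a further
dependence is indicated. In particular, they are independent of $\alpha$ and $T$.

By \eqref{plus}, we have $v(v-\theta)=vz$. Hence, with $F(s):=\int_0^sf$, the
energy $\iO\theta+\lambda\iO(\frac12|\nabla\chi|^2+F(\chi))$ is constant in time.
Since $|F|\le1+G$, $v\ge0$ and $0\le\chi\le1$, there is a constant $E$ such that
\begin{equation}\label{energy}
\|\theta(t)\|_1+\|\nabla\chi(t)\|_2^2\le E,\qquad
\int_0^T\!\!\int_{B_r(x)}v\le\pi r^2\qquad\text{for all }t,\ x,\ r.
\end{equation}
We define
\[
a(x,t,r):=\frac1{r^2}\int_{P_r(x,t)}v
=\frac1{r^2}\int_{B_r(x)}\bigl(\chi(t)-\chi(t-r^2)\bigr),\qquad
\ell(t):=\frac14\min\{r_\Omega,\sqrt t\}.
\]
The first two lemmas show that $\theta$ is bounded wherever $a$ is small.

\begin{lemma}\label{L8}
If $P_R=P_R(x_0,t_0)$ is admissible and $\theta\le KR^{-2}$ in $P_R$, then
$\|v\|_{L^8(P_{R/16})}\le C_KR^{-3/2}$.
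\end{lemma}

\begin{proof}
We work on $[0,t_0]$. Each cutoff function $\zeta$ below equals $1$ on one of
the cylinders $P_{2^{-j}R}$, $1\le j\le4$, vanishes outside the next larger one
and on its bottom, and satisfies $\zeta^2+|\nabla\zeta|^2+|\dt\zeta|\le CR^{-2}$.
Let $M:=KR^{-2}$ and $\Psi(s):=2Ms-s^2/2$. Testing \eqref{heat} with
$(2M-\theta)\zeta^2$, we find that
\begin{align*}
&\lambda\int_{P_R}v^2(2M-\theta)\zeta^2+\kappa\int_{P_R}|\nabla\theta|^2\zeta^2\\
&\quad=\iO(\Psi(\theta)\zeta^2)(t_0)+\int_{P_R}\Bigl[-\Psi(\theta)\,\dt(\zeta^2)
+(2M-\theta)\bigl(2\kappa\zeta\nabla\zeta\cdot\nabla\theta+\lambda v\theta\zeta^2\bigr)\Bigr].
\end{align*}
By \eqref{energy} and Young's inequality, the right-hand side is at most
$\frac\kappa2\int_{P_R}|\nabla\theta|^2\zeta^2+CM^2R^2$. Hence,
\[
\|v\|_{L^2(P_{R/2})}\le C_K,\qquad\|\nabla\theta\|_{L^2(P_{R/2})}\le C_KR^{-1}.
\]
Now \eqref{cacc} with $p=2$, together with $w\le v\le w+\theta$, gives
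$\|v\|_{L^4(P_{R/4})}\le C_KR^{-1}$. Then \eqref{heat} and \eqref{grad} yield
$\|\nabla\theta\|_{L^4(P_{R/8})}\le C_KR^{-2}$. Finally, \eqref{cacc} with $p=4$
gives $\|w\|_{L^8(P_{R/16})}^4\le C_KR^{-6}$, and the assertion follows.
\end{proof}

\begin{lemma}\label{epsreg}
There are constants $\eps>0$, $\Lambda\ge32$ and $C$ with the following property.
If $R\le\ell(t_0)$ and
\begin{equation}\label{small}
a(x,t,r)\le\eps\quad\text{for all }(x,t)\in P_R(x_0,t_0)\text{ and }0<r\le R,
\end{equation}
then
\begin{equation}\label{concl}
\theta(x_0,t_0)\le CR^{-2},\qquad\|v\|_{L^8(P_{R/32}(x_0,t_0))}\le CR^{-3/2},\qquad
a(x_0,t_0,R/\Lambda)\le\eps/2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $d(x,t):=\max\{|x-x_0|,\sqrt{t_0-t}\}$, and let the maximum $H$ of
$(R-d)^2\theta$ over $P_R(x_0,t_0)$ be attained at $(x_1,t_1)$. Suppose that
$H>4K$, where $K$ will be chosen below. Set
\[
M:=\theta(x_1,t_1),\qquad l:=\tfrac12\bigl(R-d(x_1,t_1)\bigr),\qquad\rho:=\sqrt{K/M}.
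\]
Then $H=4l^2M$, so that $\rho<l$. In $P_l(x_1,t_1)$ we have $R-d\ge l$, and hence
$\theta\le4M=4K\rho^{-2}$. Let $P:=P_{\rho/16}(x_1,t_1)$. By interpolation,
\eqref{small} and Lemma~\ref{L8},
\[
\|v\|_{L^6(P)}\le\|v\|_{L^1(P)}^{1/21}\|v\|_{L^8(P)}^{20/21}\le C_K\,\eps^{1/21}\rho^{-4/3}.
\]
Since $\dt\theta-\kappa\Delta\theta\le\lambda v^2$ and
$\|\theta\|_{L^1(P)}\le E\rho^2$, estimate \eqref{locmax} implies that
\[
K=\rho^2M\le C_0+C_K\,\eps^{2/21},
\]
where $C_0$ does not depend on $K$. We fix $K:=C_0+2$, and then $\eps$ so that
$C_K\eps^{2/21}\le1$. This is a contradiction, and thus $H\le4K$.

It follows that $\theta\le16KR^{-2}$ in $P_{R/2}(x_0,t_0)$, and Lemma~\ref{L8}
gives the second estimate in \eqref{concl}. By H\"older's inequality,
$a(x_0,t_0,R/\Lambda)\le C\Lambda^{-3/2}$ for $\Lambda\ge32$. It remains to take
$\Lambda$ large.
\end{proof}

From now on, $\eps$ and $\Lambda$ are fixed. The next two lemmas provide, around
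every point, a scale at which $\chi$ is almost constant.

\begin{lemma}\label{time}
If $\rho\le\ell(t_0)$ and $0<h\le\rho^2$, then
\[
\int_{B_\rho(x_0)}\bigl(\chi(t_0)-\chi(t_0-h)\bigr)\le C\rho\sqrt h .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\zeta(x)\in[0,1]$ equal $1$ on $B_\rho$, vanish outside $B_{2\rho}$,
and satisfy $|\nabla\zeta|\le2/\rho$. We test \eqref{heat} with
$\zeta^2/(\theta+\rho^{-2})$ and integrate over $I:=(t_0-h,t_0)$. Young's
inequality, the bound $0\le\ln(1+s)\le s$ and \eqref{energy} give
\[
\lambda\int_I\!\iO\frac{v^2\zeta^2}{\theta+\rho^{-2}}
\le\iO\zeta^2\ln\bigl(1+\rho^2\theta(t_0)\bigr)
+\int_I\!\iO\bigl(\lambda v\zeta^2+\kappa|\nabla\zeta|^2\bigr)\le C\rho^2 .
\]
Since $\int_I\int_{B_\rho}(\theta+\rho^{-2})\le(E+\pi)h$, the assertion follows
from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{scale}
There is a constant $C_1$, and for every $\sigma\in(0,1/4)$ there is a constant
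$c_\sigma\in(0,1)$, such that the following holds. For each
$(x_0,t_0)\in\Ob\times(0,T]$ there are $\rho\in[c_\sigma\ell(t_0),\ell(t_0)]$ and
$s\in\mathbb R$ with
\begin{equation}\label{flat}
\chi\ge s\quad\text{in }P_\rho(x_0,t_0),\qquad
\int_{B_\rho(x_0)}\bigl(\chi(t_0)-s\bigr)\le C_1\sigma\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{plus}, $\dt\chi-\Delta\chi\ge-f(\chi)$. On $[0,1-\sigma]$ we have
$f\le f_\sigma:=\ln(1/\sigma)+G$, whatever the value of $\alpha$. By Kato's
inequality,
\[
U:=\min\{\chi,1-\sigma\}+f_\sigma\,(t-t_0)
\]
is a weak supersolution of the heat equation with the Neumann condition. It is
nondecreasing in time. Let $\rho_0:=\ell(t_0)\sqrt{\sigma/f_\sigma}\le\ell(t_0)$.
Then $\chi-2\sigma\le U\le\chi$ in $P_{2\rho_0}$.

The function $m(r):=\min_{P_r}U$ is nonincreasing, and its oscillation on
$(0,2\rho_0]$ is at most $2$. Put $\rho_j:=(\sigma/2)^j\rho_0$, so that
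$\sigma\rho_j=2\rho_{j+1}$. For any $N\in\mathbb N$, one of the radii
$\rho\in\{\rho_0,\dots,\rho_{N-1}\}$ satisfies $m(\sigma\rho)-m(2\rho)\le2/N$.
With $s:=m(2\rho)$, the first part of \eqref{flat} holds. We apply
\eqref{harnack} to $U-s$ and use the monotonicity in time to obtain
\[
\int_{B_\rho}\bigl(U(t_0-3\sigma^2\rho^2)-s\bigr)\le\frac{2C_\sigma}{\sigma^2N}\,\rho^2 .
\]
We choose $N=N(\sigma)$ so that the right-hand side is at most $\sigma\rho^2$.
The second part of \eqref{flat} now follows from $\chi\le U+2\sigma$ and
Lemma~\ref{time} with $h=3\sigma^2\rho^2$.
\end{proof}

We say that a triple $(x,t,r)$ is \emph{active} if $a(x,t,r)\ge\eps$. The
following result is the core of the paper.

\begin{proposition}\label{noactive}
There is a constant $c_*\in(0,1)$ such that no triple $(x_0,t_0,r)$ with
$(x_0,t_0)\in\Ob\times(0,T]$ and $r\le c_*\ell(t_0)$ is active.
\end{proposition}

\begin{proof}
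We will choose first $\delta\in(0,1/2)$ and then $\sigma\in(0,1/4)$, both
depending only on the constants of this section. Fix $(x_0,t_0)$, take $\rho$
and $s$ from Lemma~\ref{scale}, and put $\varphi:=\chi(t_0)-s$, which is
nonnegative in $B_\rho(x_0)$. Let $\cA$ be the set of active triples with
$(x,t)\in P_{\rho/2}(x_0,t_0)$ and $r\le\rho/2$. The function $a$ is continuous,
and it tends to zero uniformly as $r\to0$ because $\chi$ is uniformly
continuous. Hence $\cA$ is compact.

If $(x,t,r)\in\cA$, then $P_r(x,t)\subset P_\rho(x_0,t_0)$. In $B_r(x)$ we have
$\chi(t-r^2)\ge s$ and, by irreversibility, $\chi(t)\le\chi(t_0)$. This and
\eqref{flat} give
\begin{equation}\label{trace}
\eps r^2\le\int_{B_r(x)}\varphi\le C_1\sigma\rho^2,\qquad
\int_{P_\rho(x_0,t_0)}v\le C_1\sigma\rho^2 .
\end{equation}
We are going to estimate the Lebesgue measure of the compact sets
\[
S_1:=\bigcup_{(x,t,r)\in\cA}\bigl[|x-x_0|-\Lambda r,\ |x-x_0|+\Lambda r\bigr],\qquad
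S_2:=\bigcup_{(x,t,r)\in\cA}\bigl[t-\Lambda^2r^2,\ t\bigr].
\]

\step{Step 1: few radii are affected.}
Let $(x,t,r)\in\cA$. By \eqref{trace}, the mean of $\varphi$ over $B_r(x)$ is at
least $\eps/\pi$. We require $\sigma$ to be small compared with $\eps\delta^2$.
Then $r\le\delta\rho$, and there is an integer $k\ge0$ with
$2^kr\in(\delta\rho/2,\delta\rho]$. Moreover, by \eqref{flat}, the mean of
$\varphi$ over $B_{2^kr}(x)$ is at most $C\sigma\delta^{-2}\le\eps/(2\pi)$. Thus
$k\ge1$, and \eqref{poincare} implies that
\[
\frac\eps{2\pi}\le C\sum_{j=1}^k\|\nabla\varphi\|_{L^2(B_{2^jr}(x))},
\qquad\text{whereas}\qquad\sum_{j=1}^k\Bigl(\frac{2^jr}{\delta\rho}\Bigr)^{1/2}\le4 .
\]
Consequently, one of the radii $r'=2^jr\ge r$ satisfies
\[
r'\le C\eps^{-2}\delta\rho\int_{B_{r'}(x)}|\nabla\chi(t_0)|^2 .
\]
By Vitali's lemma, among the discs with centers $x$ and radii $r'$ there are
countably many disjoint ones, with centers $x_i$ and radii $r_i'$, such that each
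disc of the family meets a selected one with $r'\le2r_i'$. The interval
associated with $(x,t,r)$ then lies within the distance $(3+2\Lambda)r_i'$ of
$|x_i-x_0|$. In view of \eqref{energy},
\[
|S_1|\le6\Lambda\sum_ir_i'\le C\Lambda E\,\eps^{-2}\delta\rho .
\]
We fix $\delta$ so that the right-hand side is less than $\rho/4$.

\step{Step 2: few times are affected.}
We apply Vitali's lemma to the intervals $[t-r^2,t]$. This yields triples
$(x_i,t_i,r_i)\in\cA$ with disjoint time intervals such that the interval of any
$(x,t,r)\in\cA$ meets a selected one with $r^2\le2r_i^2$. Then
$[t-\Lambda^2r^2,t]\subset[t_i-(1+2\Lambda^2)r_i^2,\,t_i+2r_i^2]$. The selected
cylinders are disjoint and active, so that, by \eqref{trace},
\[
|S_2|\le3\Lambda^2\sum_ir_i^2\le\frac{3\Lambda^2}\eps\int_{P_\rho(x_0,t_0)}v
\le\frac{3\Lambda^2C_1\sigma}\eps\,\rho^2 .
\]
We fix $\sigma$ so that the requirement of Step~1 is met and the right-hand side
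is less than $\rho^2/4$.

\step{Step 3: there is no first active triple.}
By the preceding steps, we can pick
\[
\hat R\in(\rho/4,\rho/2)\setminus S_1,\qquad\hat t\in(t_0-\rho^2/4,t_0)\setminus S_2 .
\]
Let $\cA'$ be the compact set of all $(x,t,r)\in\cA$ with $|x-x_0|\le\hat R$ and
$t\ge\hat t$. Suppose that $\cA'\ne\emptyset$, and let
$(\bar x,\bar t,\bar r)\in\cA'$ have the least possible time $\bar t$. Since
$\hat R\notin S_1$ and $\hat t\notin S_2$, the radius $R:=\Lambda\bar r$ satisfies
\[
|\bar x-x_0|+R<\hat R,\qquad\bar t-R^2>\hat t .
\]
In particular, $R<\rho/2\le\ell(t_0)/2\le\ell(\bar t)$. Any active triple with
$(x,t)\in P_R(\bar x,\bar t)$ and $r\le R$ therefore belongs to $\cA'$. By the
minimality of $\bar t$, we have $a(x,t,r)<\eps$ for all
$(x,t)\in P_R(\bar x,\bar t)$ with $t<\bar t$ and all $r\le R$. By continuity,
$a(x,t,r)\le\eps$ holds also for $t=\bar t$. Lemma~\ref{epsreg} now gives
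$a(\bar x,\bar t,\bar r)\le\eps/2$, which is a contradiction.

Hence $\cA'$ is empty, and $(x_0,t_0,r)$ is not active for any $r\le\rho/2$. The
assertion holds with $c_*:=c_\sigma/2$.
\end{proof}

\begin{corollary}\label{apriori}
For every $(x_0,t_0)\in\Ob\times(0,T]$ and $R:=c_*\ell(t_0)/2$, we have
\[
\theta(x_0,t_0)\le C\Bigl(1+\frac1{t_0}\Bigr),\qquad
\|v\|_{L^8(P_{R/32}(x_0,t_0))}\le CR^{-3/2}.
\]
\end{corollary}

\begin{proof}
If $(x,t)\in P_R(x_0,t_0)$, then $\ell(t)\ge\ell(t_0)/2$. Thus \eqref{small}
holds by Proposition~\ref{noactive}, and Lemma~\ref{epsreg} applies.
\end{proof}

\section{Global existence and the obstacle limit}

\begin{proof}[Proof of Theorem~\ref{main}]
\step{Case 1: $\alpha>0$.}
By Proposition~\ref{local}, there is a unique solution on a maximal interval
$[0,T^*)$ containing $[0,T_0]$. Fix $T_1>0$, and let $T<T^*$ with $T\le T_1$. We
use Proposition~\ref{local} on $[0,T_0]$, and Corollary~\ref{apriori} with a
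finite covering for later times. This gives
$\|\theta\|_{L^\infty(Q_T)}+\|v\|_{L^8(Q_T)}\le C$. Hence the source
$\lambda v(v-\theta)$ is bounded in $L^4(Q_T)$, and $\theta$ is bounded in
$\cW_T$ and in $C^0([0,T];X)$. By \eqref{chiZ} and comparison in \eqref{phase},
we arrive at
\begin{equation}\label{bounds}
\|\theta\|_{\cW_T\cap C^0([0,T];X)}+\|\chi\|_{\mathcal Z_T}+\|v\|_{L^8(Q_T)}
+\|\xi\|_{L^\infty(0,T;L^4(\Omega))}+\|\eta\|_{L^\infty(0,T;L^4(\Omega))}\le K_2 .
\end{equation}
Here $K_2$ depends only on $\Omega,\kappa,\lambda,G,T_1$ and an upper bound for
$\|\theta_0\|_X+\|\chi_0\|_W+\|\beta_\alpha(\chi_0)\|_4$.

Suppose that $T^*<\infty$, and take $T_1=T^*$. As $\chi$ is weakly continuous
with values in $W$, the pairs $(\theta(t),\chi(t))$, $t<T^*$, satisfy {\bf (A2)}
and are bounded in $X\times W$. Proposition~\ref{local}, applied at a time close
to $T^*$, then extends the solution beyond $T^*$, which is impossible. Thus the
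solution is global. The estimates \eqref{universal} follow from
Corollary~\ref{apriori}.

\step{Case 2: $\alpha=0$.}
For $\gamma\in(0,1)$, let $(\theta_\gamma,\chi_\gamma,\xi_\gamma,\eta_\gamma)$ be
the global solution for the nonlinearity $\beta_\gamma$ and the initial data
$(\theta_0,(1-\gamma)\chi_0)$. We have
$0\le\beta_\gamma((1-\gamma)\chi_0)\le\gamma\ln(1/\gamma)\le1$. Hence
\eqref{bounds} and \eqref{universal} hold uniformly in $\gamma$. Along a diagonal
sequence $\gamma\searrow0$, and for every $T$, the solutions converge weakly-star
in $\cW_T\times\mathcal Z_T\times L^\infty(0,T;L^4(\Omega))^2$ to some
$(\theta,\chi,\xi,\eta)$. Moreover, $\theta_\gamma\to\theta$ uniformly and
$\chi_\gamma\to\chi$ in $C^0([0,T];C^1(\Ob))$. The limit satisfies
\eqref{phase}, \eqref{bc}, \eqref{ic} and \eqref{universal}, as well as
\[
\theta\ge0,\qquad0\le\chi\le1,\qquad v:=\dt\chi\ge0,\qquad\xi\le0,\qquad\eta\ge0 .
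\]
From $0\le\eta_\gamma(1-\chi_\gamma)\le\gamma$ we infer that $\eta(1-\chi)=0$.
Thus $\eta\in\beta_0(\chi)$. Also, $\eta v=0$, since $v=0$ a.e.\ on
$\{\chi=1\}$. We test \eqref{phase} with $v_\gamma:=\dt\chi_\gamma$ and use that
$\xi_\gamma v_\gamma=0\le\eta_\gamma v_\gamma$ to find
\[
\int_{Q_T}v_\gamma^2\le\frac12\|\nabla\chi_\gamma(0)\|_2^2-\frac12\|\nabla\chi_\gamma(T)\|_2^2
+\int_{Q_T}v_\gamma\bigl(\theta_\gamma-g(\chi_\gamma)\bigr).
\]
The right-hand side converges to $\int_{Q_T}v(v+\xi+\eta)=\int_{Q_T}v(v+\xi)$.
As in \eqref{limsup}, we conclude that $\xi v=0$ and that $v_\gamma\to v$
strongly in $L^2(Q_T)$. The first fact completes the proof of \eqref{graphs},
and the second one allows us to pass to the limit in \eqref{heat}.

In both cases, $\theta$ is continuous on $\overline{Q_1}$. By \eqref{universal},
it is bounded in $\Omega\times(0,\infty)$.
\end{proof}

\begin{corollary}
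For the solution of Theorem~\ref{main}, there are a constant $\theta_\infty\ge0$
and a function $\chi_\infty\in H^1(\Omega)$ such that, as $t\to\infty$,
$\theta(t)\to\theta_\infty$ uniformly, and $\chi(t)\to\chi_\infty$ pointwise and
weakly in $H^1(\Omega)$.
\end{corollary}

\begin{proof}
The bounds \eqref{energy} persist for $\alpha=0$, and the assertion on $\chi$
follows from them by monotonicity. The function $v$ is integrable over
$\Omega\times(0,\infty)$, and so is $v\theta$. Integrating \eqref{heat}, we see
that $v^2$ is integrable as well and that the mean value of $\theta(t)$ has a
limit $\theta_\infty$. By \eqref{universal} and interpolation, the norm of
$\lambda v(v-\theta)$ in $L^3(\Omega\times(t,t+1))$ tends to zero. For functions
$u$ with zero mean, the Neumann heat semigroup satisfies
$\|e^{\kappa s\Delta}u\|_\infty\le Cs^{-1/3}e^{-cs}\|u\|_3$. Duhamel's formula
and H\"older's inequality thus show that the difference between $\theta(t)$ and
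its mean value tends to zero uniformly.
\end{proof}

\begin{remark}\label{limits}
Two questions are not answered here. For $\alpha=0$ we have not proved
uniqueness, since the constant in \eqref{stab} degenerates as $\alpha\searrow0$.
Moreover, the proof does not extend to three dimensions. There, the two norms in
\eqref{energy} are no longer scale invariant, and a curve has zero capacity, so
that Step~1 in the proof of Proposition~\ref{noactive} fails.
\end{remark}

\end{document}
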